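\documentclass[preprint,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Non-minimal $\ln(R)F^2$ Couplings of Electromagnetic Fields to Gravity: General Static Black Holes and Their Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We study the electrically charged, static, spherically symmetric black holes of $\ln(R)F^2$ gravity with no ansatz for the metric or the curvature. We classify them in a range that includes all those with positive permittivity and positive differential permittivity. They form a three-parameter family, of which the known exact solution is a two-parameter slice. On one side of this slice we prove a uniqueness theorem and radial stability. We then give a necessary and sufficient condition for the exact solution to be stable against all linear perturbations. When its differential permittivity is positive, it is stable at all temperatures if and only if $a_1\kappa^2q^2/r_h^2\le 6/11$. When it is unstable, the family contains a lighter black hole with the same charge, entropy and asymptotic gravitational coupling.
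\end{abstract}

\maketitle

\section{Introduction}

\noindent We are concerned with black holes in theories where the Maxwell term is multiplied by a function $Y(R)$ of the curvature scalar. Couplings linear in the curvature were introduced in \cite{prasanna,horndeski} and arise from vacuum polarization \cite{drummond}. Their spherical solutions were studied in \cite{muller,balakin}. General functions $Y(R)$ were considered in cosmology by Bamba and Odintsov \cite{bamba}. For a logarithmic coupling, Dereli and Sert \cite{ds} found an exact two-parameter family of charged black holes by assuming $g_{tt}g_{rr}=-1$ and $R\propto r^{-4}$. Power-law, magnetic and regular solutions followed \cite{ds2,sert1,sert2,sert3}, and further matter sources were added in \cite{sert4}.

Recently, thermodynamics and test fields on the logarithmic background were examined in \cite{sakalli}, and its conserved charges were derived by Sert \cite{sert5}. To our knowledge, all published black holes of this model lie on the branch where $Y_RF_{\mu\nu}F^{\mu\nu}$ is constant, with $Y_R=dY/dR$. Ref.~\cite{sert5} points out that the field equations do not force this condition, and it leaves the stability of the solutions open. Here we remove the condition and settle the linear stability of the solution of \cite{ds}.

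Several of our tools come from elsewhere. The scalar-tensor form of $Y(R)F^2$ actions is discussed in \cite{epu}. We use the stability criterion of Moreno and Sarbach \cite{ms} for nonlinear electrodynamics, which Paul and Samanta \cite{paul} applied to logarithmic black holes in Einstein gravity, where there is no scalar mode. The instability we find is of the kind known as spontaneous scalarization \cite{herdeiro}. Its relation to the Breitenlohner-Freedman bound \cite{bf} near extremality is familiar from other models \cite{dhs}. The use of concavity to obtain uniqueness is in the spirit of \cite{brezis}; the additional difficulty here is the back-reaction on the metric.

We first put the field equations in second order form. We then classify the static black holes (Theorem 1) and prove a uniqueness result (Theorem 2). Finally we treat the stability of the known and the new solutions (Theorems 3 and 4), and compare them at equal charge and entropy (Theorem 5). All arguments are analytic.

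\section{Field Equations of the Non-minimally Coupled Theory}

\noindent The Lagrangian 4-form of \cite{ds} is
\begin{equation}
L=\frac{1}{2\kappa^2}R*1-\frac12Y(R)\,F\wedge *F,\qquad Y(R)=\frac{1}{1-a_1\ln(R/R_0)} .
\end{equation}
We take $a_1>0$ and $R_0>0$. The solution of \cite{ds} requires $a_1R_0>0$, and for $a_1<0$ the function $Y$ is negative at small curvature. Let
\begin{equation}
G=YF,\qquad \Phi=1-\frac{\kappa^2}{2}Y_RF_{\mu\nu}F^{\mu\nu},
\end{equation}
so that $\kappa^2/\Phi$ is the effective gravitational coupling. The field equations are $dF=0$, $d*G=0$ and
\begin{equation}\label{jordan}
\Phi R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\Phi
=\kappa^2Y\left(F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}\right).
\end{equation}
The trace is $3\Box\Phi=(2-\Phi)R$, and the branch studied so far is $\Phi\equiv2$.

Since $Y_R=a_1Y^2/R$, we have $(\Phi-1)R=-\frac12a_1\kappa^2G_{\mu\nu}G^{\mu\nu}$. Hence $\Phi>1$ for electrically dominated fields. We introduce
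\begin{equation}
\Phi=2e^{\psi},\qquad \tilde g=e^{\psi}g,\qquad
X=-\frac{\kappa^2}{2}\tilde g^{\mu\alpha}\tilde g^{\nu\beta}G_{\mu\nu}G_{\alpha\beta},\qquad
U(\psi)=\ln\frac{\Phi^2}{4(\Phi-1)} .
\end{equation}
In these variables
\begin{equation}
R=a_1Xe^{U},\qquad Z\equiv\frac1Y=1-a_1\ln\frac{a_1X}{R_0}-a_1U .
\end{equation}
The first three derivatives of $U$ with respect to $\psi$ are
\begin{equation}
U_1=\frac{\Phi-2}{\Phi-1},\qquad U_2=\frac{\Phi}{(\Phi-1)^2}>0,\qquad U_3=-\frac{\Phi(\Phi+1)}{(\Phi-1)^3}<0 .
\end{equation}
Thus $U\ge0$ vanishes only at $\psi=0$, and it diverges at both ends of the range $-\ln2<\psi<\infty$.

The conformal transformation of the Ricci tensor turns the field equations into
\begin{gather}
\tilde R_{\mu\nu}=\tfrac32\partial_\mu\psi\,\partial_\nu\psi+\tfrac12\kappa^2Z\,\tilde g^{\alpha\beta}G_{\mu\alpha}G_{\nu\beta}+\tfrac14X(Z+a_1)\tilde g_{\mu\nu},\label{ein}\\
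\tilde\Box\psi=-\tfrac16a_1XU_1,\qquad d*G=0,\qquad d(ZG)=0.\label{sca}
\end{gather}
Conversely, take a solution of (\ref{ein}) and (\ref{sca}) with $X>0$ and $Z\ne0$, and put $\chi=a_1Xe^U$ and $F=ZG$. Transforming back gives $3\Box\Phi=(2-\Phi)\chi$. It also gives (\ref{jordan}), with $Y(\chi)$ in place of $Y(R)$ and with $\frac12(\Phi-1)(\chi-R)g_{\mu\nu}$ added to the left side. The trace then reads $\Phi(R-\chi)=0$, so $\chi=R$. The two systems are therefore equivalent.

For an electric field with displacement $D$, measured with $\tilde g$, we have $X=\kappa^2D^2$ and $E=ZD$. At fixed $\psi$ this gives $\partial E/\partial D=Z-2a_1$. We call a solution \emph{admissible} if $E/D$ and $\partial E/\partial D$ are both positive on and outside the horizon, that is, if
\begin{equation}
0<2a_1Y<1 .
\end{equation}
We shall see that the solution of \cite{ds} is unstable if $2a_1Y>1$ anywhere outside its horizon.

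\section{Static, Spherically Symmetric Solutions}

\noindent By a \emph{black hole} we mean a static, spherically symmetric, purely electric solution with charge $q\neq0$ that is smooth up to a Killing horizon and has an asymptotically flat end. The general metric can be written as
\begin{equation}
g=e^{-\psi}\tilde g,\qquad \tilde g=-A(x)dt^2+\frac{dx^2}{A(x)}+\rho(x)^2d\Omega^2 ,
\end{equation}
with the horizon at $x=0$. The area radius of $g$ is $r=e^{-\psi/2}\rho$. The Maxwell equations are solved by $E=q/(Yr^2)$, where $E$ is now measured with $g$, and this gives $X=\kappa^2q^2/\rho^4$. A subscript $h$ denotes a horizon value. The Wald entropy is $S=8\pi^2\Phi_hr_h^2/\kappa^2=16\pi^2\rho_h^2/\kappa^2$.

\subsection{Reduced Field Equations}

With $r_0^4=a_1\kappa^2q^2/R_0$, we trade $q^2$ and $S$ for
\begin{equation}
\beta=\frac{a_1\kappa^2q^2}{\rho_h^2},\qquad
v_0=\frac{\kappa^2q^2}{4\rho_h^2}\left(1+a_1+4a_1\ln\frac{\rho_h}{r_0}\right).
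\end{equation}
For any fixed $a_1$ and $R_0$, every pair $\beta>0$, $v_0\in\mathbb R$ occurs exactly once. From now on lengths are measured in units of $\rho_h$, and a prime denotes $d/dx$. We set
\begin{gather}
s=\ln\rho,\qquad \Delta=A\rho^2,\qquad J=\Delta\psi',\qquad B=\frac{\beta}{\rho^2},\nonumber\\
V=\frac\beta4\left(1+\frac{1}{a_1Y}\right)=v_0+\beta s-\frac\beta4U,\qquad P=1-\frac{V}{\rho^2}.
\end{gather}
Admissibility means $V>3\beta/4$, and the weaker condition $0<a_1Y<1$ means $V>\beta/2$. Equations (\ref{ein}) and (\ref{sca}) reduce to
\begin{align}
(\rho^2A')'&=(2V-\beta)/\rho^2,\label{eA}\\
(\Delta s')'&=P,\label{es}\\
J'&=-\tfrac16BU_1,\label{eJ}\\
\rho''&=-\tfrac34\rho\,\psi'^2 .\label{er}
\end{align}
Adding twice (\ref{es}) to (\ref{eA}), we may replace (\ref{eA}) by
\begin{equation}\label{eD}
\Delta''=2-B .
\end{equation}
Regarded as a function of $(s,\psi)$, $P$ has the partial derivatives
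\begin{equation}\label{Pder}
P_s=\frac{2V-\beta}{\rho^2}=2-2P-B,\qquad P_\psi=\tfrac14BU_1 .
\end{equation}
Equation (\ref{er}) follows from the others. Indeed, by (\ref{es}),
\[
\Delta\Delta's'-\Delta^2s'^2-\Delta P-\tfrac34J^2=-\Delta^2\left(\rho''/\rho+\tfrac34\psi'^2\right).
\]
The left side vanishes at the horizon, and its derivative is zero by (\ref{es}), (\ref{eJ}), (\ref{eD}) and (\ref{Pder}).

\subsection{General Solution at the Horizon}

For a non-degenerate horizon we rescale $x$ and $t$ so that $\Delta'(0)=1$. The reduced equations then become
\begin{gather}
\Delta=x\,(1+xc(x)),\qquad c(x)=\int_0^1(1-\theta)\,[2-B(\theta x)]\,d\theta,\label{cdef}\\
s'=\frac{1}{1+xc}\int_0^1P(\theta x)\,d\theta,\qquad
\psi'=-\frac{1}{6(1+xc)}\int_0^1(BU_1)(\theta x)\,d\theta .\nonumber
\end{gather}
Integrating from $s(0)=0$ and $\psi(0)=\psi_h$ gives a fixed point equation for $(s,\psi)$. On $|x|\le\epsilon$ its Lipschitz constant is $O(\epsilon)$, both for continuous and for holomorphic functions. So there is exactly one solution for each $(\beta,v_0,\psi_h)$, and it is analytic in $x$ and in the parameters. In the original variables the three parameters are $q$, $r_h$ and the horizon curvature $R_h$, since $\Phi_h=1+a_1\kappa^2q^2/(r_h^4R_h)$. We write
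\begin{equation}
v=V(0)=v_0-\tfrac14\beta U(\psi_h),\qquad\text{so that}\qquad \rho'(0)=1-v .
\end{equation}

If $\psi_h=0$, then $\psi\equiv0$ and $\rho=r$ is linear in $x$. Restoring units, we recover the solution of \cite{ds},
\begin{equation}\label{DS}
g=-f^2dt^2+\frac{dr^2}{f^2}+r^2d\Omega^2,\qquad
f^2=1-\frac{2M}{r}+\frac{a_1\kappa^2q^2}{r^2}\ln\frac r{r_0}+\frac{\kappa^2q^2(1+5a_1)}{4r^2}.
\end{equation}
We refer to (\ref{DS}) as the \emph{exact solution}. Its temperature $T$ is given by $4\pi Tr_h=1-v_0$.

\subsection{Horizons and Asymptotic Behavior}

We now determine which horizon data give black holes, assuming $0<a_1Y_h<1$, that is $v>\beta/2$. Since $\rho^2>r^2/2$, an asymptotically flat end requires $\rho\to\infty$. By (\ref{er}) the function $\rho$ is concave, so this requires $\rho'>0$ everywhere. We may therefore assume $v<1$, and then $\beta<2$.

Let $[0,x_1)$ be the maximal interval on which the solution exists and $\rho'>0$. There $c(x)$ is nondecreasing, and
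\begin{equation}\label{bD}
x(1+c_0x)\le\Delta\le x(1+x),\qquad c_0=1-\beta/2 .
\end{equation}
Equation (\ref{eJ}) gives
\begin{equation}\label{energy}
\left(\frac3\beta\Delta\rho^2\psi'^2+U\right)'=-\frac3\beta\rho^4A'\psi'^2 .
\end{equation}
As long as $A'>0$, it follows that $U\le U(\psi_h)$. Then $V\ge v+\beta s>\beta/2$, and $\rho^2A'$ increases by (\ref{eA}). Hence $A'$ never reaches zero, and on all of $[0,x_1)$
\begin{equation}\label{bU}
U(\psi)\le U(\psi_h),\qquad V\ge v+\beta s .
\end{equation}
In particular, a black hole is admissible as soon as it is admissible on the horizon. The bounds (\ref{bD}), (\ref{bU}) and $1\le\rho\le1+x$ exclude any singularity. So either $x_1=\infty$, or the solution is regular at $x_1$ and $\rho'(x_1)=0$.

Next we write
\begin{equation}\label{P0}
P=P_0(\rho)+\tfrac14BU,\qquad P_0(\rho)=1-\frac{v_0+\beta\ln\rho}{\rho^2}.
\end{equation}
Because $v_0>\beta/2$, the function $P_0$ increases strictly to $1$ on $\rho\ge1$. Let $\rho_e$ be the smallest $\rho\ge1$ with $P_0(\rho)\ge0$. Then $\rho_e=1$ if $v_0\le1$. Otherwise $\rho_e$ is the horizon radius of the extremal exact solution of charge $q$.

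Suppose that $\rho$ exceeds $\rho_e$ somewhere. By concavity it does so at some $x_0<x_1$. With $\delta=P_0(\rho(x_0))>0$, equation (\ref{es}) gives $\Delta s'\ge\delta(x-x_0)$ on $[x_0,x_1)$. So $\rho'$ cannot vanish, $x_1=\infty$, and (\ref{bD}) gives $\rho\ge{\rm const}\cdot x^{\delta}$.

Consequently $B$ and $1-P$ are $O(x^{-\epsilon})$ for some $\epsilon\in(0,1)$. Equations (\ref{es}) and (\ref{eD}) now yield $s'=1/x+O(x^{-1-\epsilon})$, so $\rho/x$ tends to a limit $k>0$. Returning to (\ref{eJ}), (\ref{er}) and (\ref{eD}), we find in turn
\[
J=J_\infty+O(x^{-1}),\qquad \rho'=k+O(x^{-2}),\qquad \Delta=x^2+{\rm const}\cdot x+O(\ln x).
\]
We put $N=A\rho'^2$ and $\sigma=k/\rho'$ and rescale $t$. Then
\begin{gather}
\tilde g=-\sigma^2N\,dt^2+\frac{d\rho^2}{N}+\rho^2d\Omega^2,\label{areal}\\
N=1-\frac{2M}{\rho}+O\!\left(\frac{\ln\rho}{\rho^2}\right),\qquad \sigma=1+O(\rho^{-2}),\qquad
\psi=\psi_\infty+\frac{\Sigma}{\rho}+O(\rho^{-2}).\nonumber
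\end{gather}
Thus $\tilde g$ and $g$ are asymptotically flat. We call $M$ the mass, and we write $\Phi_\infty=2e^{\psi_\infty}$. When $v_0<1$ we may take $x_0=0$, and these estimates are locally uniform in $\psi_h$.

It remains to consider a degenerate horizon, $A'(0)=0$. Evaluating (\ref{eJ}) and (\ref{es}) at $x=0$ gives $\psi_h=0$ and $v_0=1$. By (\ref{eA}) we have $A'>0$ for small $x>0$, so the argument leading to (\ref{bU}) applies and gives $\psi\equiv0$. We have proved the following.

\begin{theorem}
Fix $q$ and $S$, and hence $\beta$ and $v_0$. A black hole with $0<a_1Y_h<1$ is uniquely determined by $\psi_h$, which satisfies $\beta U(\psi_h)<4v_0-2\beta$. The values in this range that occur are as follows.
\begin{description}
\item[Case A] For $v_0<1$, every value gives a non-extremal black hole.
\item[Case B] For $v_0=1$, every value $\psi_h\neq0$ gives a non-extremal black hole. The value $\psi_h=0$ gives the extremal exact solution, which is the only degenerate one.
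\item[Case C] For $v_0>1$, a value gives a black hole if and only if $\rho$ exceeds $\rho_e$ somewhere on the corresponding solution. This requires $\beta U(\psi_h)>4(v_0-1)$.
\end{description}
All these black holes have the asymptotic form (\ref{areal}) and satisfy $0<Y\le Y_h$ outside the horizon.
\end{theorem}

The condition in Case C is open in the parameters, so continuity from Case B shows that it is met for some $v_0>1$. There are thus black holes with less entropy than the extremal exact solution of the same charge.

Each of the two assumptions made in \cite{ds} forces $\psi\equiv0$. The first, $g_{tt}g_{rr}=-1$, reduces the difference of the $tt$ and $rr$ components of (\ref{jordan}) to $d^2\Phi/dr^2=0$, and $\Phi$ is bounded. The second, $R\propto r^{-4}$, makes $\Phi$ constant directly. In both cases (\ref{eJ}) gives $\Phi=2$.

The third parameter also explains why (\ref{DS}) has no Einstein-Maxwell limit \cite{sert5}. Let $a_1\to0$ at fixed $q$, $r_h$ and $\Phi_h$. Then $\beta\to0$, and on compact sets $g$ tends to a Reissner-Nordstr\"om metric with charge term $\kappa^2q^2/(2\Phi_hr^2)$. Einstein-Maxwell theory is reached at $\Phi_h\to1$, whereas (\ref{DS}) has $\Phi_h=2$.

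\subsection{Uniqueness of the Solutions with $\Phi>2$}

We fix $\beta$ and $v_0>3\beta/4$ and vary $p=\psi_h$. Positive admissible values fill the interval $0<p<p_*$, where $\beta U(p_*)=4v_0-3\beta$. A dot denotes $\partial/\partial p$ at fixed $x$. Consider an interval starting at $x=0$ on which $\psi>0$ and $\rho'>0$. By (\ref{eJ}), $\psi'<0$ there. We shall show that
\begin{equation}\label{mono}
\dot s>0\ \text{ for }x>0,\qquad \dot\psi/U_1\ \text{ is positive and nondecreasing in }x .
\end{equation}

Varying (\ref{eD}) and (\ref{es}) and integrating gives
\begin{align}
\dot\Delta(\bar x)&=2\int_0^{\bar x}(\bar x-y)B\dot s\,dy,\label{dD}\\
\dot s(\bar x)&=\int_0^{\bar x}\left[\mathcal K(\bar x,y)\,\dot s(y)+P_\psi(y)\dot\psi(y)\int_y^{\bar x}\frac{dx}{\Delta}\right]dy,\label{ds}\\
\mathcal K(\bar x,y)&=\int_y^{\bar x}\frac{P_s(y)-2B(y)(x-y)s'(x)}{\Delta(x)}\,dx .\nonumber
\end{align}
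The integrand of $\mathcal K$ can change sign, but we claim that $\mathcal K\ge0$.

Fix $y>0$ and put $z=\rho(y)-1$ and $b=z/y$. From (\ref{Pder}), (\ref{bU}) and $v>3\beta/4$ we get $P_s(y)\ge2B(y)[\frac14+\ln(1+z)]$. For $x>y$, concavity gives $\rho(x)\le1+bx$ and $(x-y)s'(x)\le1-\rho(y)/\rho(x)$. Hence
\[
\mathcal K\ge2B(y)\int_y^{\bar x}\frac{\gamma\,dx}{\Delta},\qquad
\gamma(x)=\frac14+\ln(1+z)-\frac{b(x-y)}{1+bx}.
\]
Consider first the auxiliary integral
\[
I(\bar x)=\int_y^{\bar x}\frac{\gamma\,dx}{x(1+bx)},\qquad
I(\infty)=\left[\tfrac14+z+\ln(1+z)\right]\ln\left(1+\frac1z\right)-1 .
\]
The function $\Lambda(z)=1/\ln(1+1/z)=\int_0^1z^\theta(1+z)^{1-\theta}d\theta$ is concave and at most $z+\frac12$. This gives $I(\infty)>0$ for $z\ge\frac13$, because $\ln\frac43>\frac14$. For $z\le\frac13$, the tangent at $z=\frac1{15}$ gives $\Lambda\le0.24+1.83z$, while $z+\ln(1+z)\ge1.86z$. So $I(\infty)>0$ for all $z>0$. As $\gamma$ is decreasing and initially positive, $I(\bar x)\ge0$ for all $\bar x\ge y$.

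Now $b\le\rho'(0)=1-v<c_0\le c(x)$, and $c$ is nondecreasing. By (\ref{cdef}), the weight $\mu=x(1+bx)/\Delta=(1+bx)/(1+xc)$ is therefore nonincreasing. It follows that
\[
\int_y^{\bar x}\frac{\gamma\,dx}{\Delta}=\mu(\bar x)I(\bar x)-\int_y^{\bar x}\mu' I\,dx\ge0,
\]
which proves the claim.

For the scalar we introduce $W=U_1\dot J-U_2J\dot\psi$, which vanishes at $x=0$. Equation (\ref{eJ}) and its variation give
\begin{align}
W'&=\tfrac13BU_1^2\,\dot s+U_2\psi'^2\dot\Delta-U_3\Delta\psi'^2\dot\psi,\label{W1}\\
\Delta U_1^2\,(\dot\psi/U_1)'&=W-U_1\psi'\dot\Delta .\label{W2}
\end{align}
At the horizon $\dot\psi=1$, $\dot s=0$ and $\dot s'=\beta U_1/4>0$. Suppose $\bar x>0$ is the first zero of $\dot s$ or $\dot\psi$. Then (\ref{ds}) gives $\dot s(\bar x)>0$, and (\ref{dD}) gives $\dot\Delta\ge0$ on $[0,\bar x]$. The right sides of (\ref{W1}) and (\ref{W2}) are then positive on $(0,\bar x)$, so $\dot\psi(\bar x)>0$ as well. This contradiction proves (\ref{mono}). It also shows that $W$ is strictly increasing.

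Suppose now that the solution with $p=p_1$ has
\begin{equation}\label{cont}
\psi>0\ \text{ and }\ \rho'>0\ \text{ on }[0,\bar x],\qquad \rho(\bar x)>\rho_e .
\end{equation}
Then (\ref{cont}) holds for all $p\in[p_1,p_*)$. Indeed, it is an open condition, and while it holds $\psi$ and $\rho$ increase with $p$. At a limiting value of $p$, the bounds (\ref{bD}) and (\ref{bU}) give a solution on $[0,\bar x]$ with $\psi>0$ and $\rho(\bar x)>\rho_e$. By Theorem 1 this solution is a black hole, so $\rho'>0$ too. Since $\bar x$ can be arbitrarily large, if $p_1$ gives a black hole with $\psi>0$ everywhere, then so does every $p\in[p_1,p_*)$.

Let $p_1<p_2$ be two such values. We have $\int d\psi/U_1=\frac12\ln[\Phi(\Phi-2)]$. So (\ref{mono}) shows that $\Phi(\Phi-2)/[\Phi_h(\Phi_h-2)]$ is nondecreasing in $p$ at each $x$, and hence at infinity. Thus $\psi_\infty(p_2)>\psi_\infty(p_1)$ unless both vanish.

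Suppose both vanish. For $x\ge1$ and $p\in[p_1,p_2]$ we then have $U_1=O(1/x)$ uniformly, while $W$ is bounded below by a positive constant. Hence $\partial_p(J/U_1)=W/U_1^2\ge{\rm const}\cdot x^2$. Because $J<0$ at $p_2$, the ratio $|J|/U_1$ at $p_1$ grows at least like $x^2$. But at $p_1$ the function $|J|$ is increasing, so $\psi=\int_x^\infty|J|\,dx/\Delta\ge|J|/(1+x)$, and $|J|/U_1=O(x)$. This contradiction completes the proof of the next theorem.

\begin{theorem}
Fix $q$ and $S$. The values of $\psi_h$ that give admissible black holes with $\Phi>2$ everywhere, if there are any, form an interval with upper end $p_*$. On this interval $\Phi_\infty$ is strictly increasing. In particular, such a black hole is uniquely determined by $q$, $S$ and $\Phi_\infty$.
\end{theorem}

\section{Linear Stability}

\noindent We call a black hole \emph{stable} if it has no exponentially growing, normalizable linear mode outside the horizon. We call it \emph{radially stable} if it has no such mode with spherical symmetry. The single equations below take the form $\partial_t^2u=(\partial_*^2-\mathcal V)u$ in a tortoise coordinate, with $\mathcal V$ smooth and decaying at both ends. For such an equation, a growing mode exists if and only if the associated quadratic form is negative on some test function.

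\subsection{Perturbations of the Exact Solution}

Consider a non-extremal exact solution with $Y>0$ for $r\ge r_h$. Since $U_1(0)=0$ and $U_2(0)=2$, the linearization of (\ref{ein}) and (\ref{sca}) splits into two independent parts. The perturbation $\xi=\delta\psi$ obeys $\Box\xi+R\xi/3=0$, as is also clear from the trace equation in \cite{sert5}. The pair $(\delta\tilde g,\delta G)$ obeys the linearization of the same system with $\psi$ set to zero. The perturbations of the original fields are $\delta g=\delta\tilde g-\xi g$ and $\delta F=\delta(ZG)$.

With $\psi=0$, the system is Einstein gravity coupled to nonlinear electrodynamics. In the conventions of \cite{ms}, the field, its invariant and the Hamiltonian are
\[
\mathcal P_{\mu\nu}=\frac\kappa2G_{\mu\nu},\qquad \mathcal P=-\frac X8,\qquad \mathcal H=-\frac X8(Z+a_1).
\]
We use the following result of Moreno and Sarbach \cite{ms}, which does not need a Maxwell weak-field limit. Suppose that $\mathcal H<0$ and $\mathcal H_{\mathcal P}>0$ outside the horizon, and let $\hat\kappa=1+2\mathcal P\mathcal H_{\mathcal{PP}}/\mathcal H_{\mathcal P}$. If $0<f^2\hat\kappa\le3$ there, the black hole is stable. If $\hat\kappa<0$ on an interval, it has growing modes with large multipole number $\ell$.

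In our case $\mathcal H_{\mathcal P}=Z$ and $\hat\kappa=1-2a_1Y$. Moreover $f^2<1$, because $d(rf^2)/dr=P_0<1$, and $Y$ decreases outwards. So this part is stable if and only if $2a_1Y_h\le1$. We assume this from now on, which implies $\beta<4/3$.

For the scalar part put $\tau=4\pi Tr_h=1-v_0$. Then
\[
r^2f^2=\tau(r-1)+n_0(r),\qquad n_0(r)=(r-1)^2-\beta(r-1-\ln r).
\]
The quadratic form of the multipole $\ell$ is $\mathcal Q_\tau+\ell(\ell+1)\int\xi^2dr$, where
\begin{equation}\label{Q}
\mathcal Q_\tau[\xi]=\int_1^\infty\left\{[\tau(r-1)+n_0]\,\xi_r^2-\frac{\beta}{3r^2}\xi^2\right\}dr .
\end{equation}
All $\ell\ge1$ are stable, since $\beta/3<2$. The monopole is stable if and only if $\tau\ge\tau_c(\beta)$, with
\begin{equation}\label{tc}
\tau_c(\beta)=\max\left\{0,\ \sup_{\xi\in C_c^\infty(1,\infty)}\frac{-\mathcal Q_0[\xi]}{\int(r-1)\xi_r^2\,dr}\right\}.
\end{equation}

We have $n_0\ge c_0(r-1)^2$, and Hardy's inequality reads $\int(r-1)^2\xi_r^2\,dr\ge\frac14\int\xi^2dr$. So $\mathcal Q_0\ge0$ when $\beta/3\le c_0/4$, which is the condition $\beta\le6/11$.

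If $\beta>6/11$, the sharpness of Hardy's constant provides $\eta\in C_c^\infty(0,\infty)$ with $\int(c_0y^2\eta_y^2-\beta\eta^2/3)\,dy<0$. Since $n_0=c_0(r-1)^2+O((r-1)^3)$, the form $\mathcal Q_0$ is negative on $\eta((r-1)/\epsilon)$ for all small $\epsilon$. We can choose any finite number of these functions with disjoint supports, and $\mathcal Q_\tau$ remains negative on them for small $\tau$.

Finally, if $\tau\ge\beta/4$, then $r^2f^2\ge\frac\beta4r(r-1)$, because $c_0>\beta/4$. The substitution $1-1/r=y^2$ gives $\int r(r-1)\xi_r^2\,dr\ge\frac14j_0^2\int\xi^2r^{-2}dr$, where $j_0>2.4$ is the first zero of the Bessel function of order zero. Hence $\mathcal Q_\tau\ge0$ in this range.

\begin{theorem}
A non-extremal exact solution (\ref{DS}) with $Y>0$ for $r\ge r_h$ is stable against all linear perturbations if and only if
\[
2a_1Y_h\le1\qquad\text{and}\qquad 4\pi Tr_h\ge\tau_c(\beta),\qquad \beta=a_1\kappa^2q^2/r_h^2 .
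\]
The first condition implies $\beta<4/3$, and the threshold (\ref{tc}) behaves as follows.
\begin{description}
\item[Case A] For $\beta\le6/11$ we have $\tau_c=0$, so the second condition holds at every temperature.
\item[Case B] For $6/11<\beta<4/3$ we have $0<\tau_c\le\beta/4$. The number of growing spherical modes tends to infinity as $T\to0$.
\end{description}
\end{theorem}

As an example, take $\beta=1$ and $\xi=r^{-10}$, which can be approximated by compactly supported functions. Then $21\mathcal Q_\tau=5\tau-6/133$, so the solution is unstable for $4\pi Tr_h<6/665$.

\subsection{Radial Perturbations of the General Solution}

We now let $\sigma$, $N$ and $\psi$ in (\ref{areal}) depend on time. The Maxwell equations still give $X=\kappa^2q^2/\rho^4$. From (\ref{ein}) and (\ref{sca}) we obtain
\begin{gather}
N_t=-\tfrac32\rho N\psi_\rho\psi_t,\qquad (\sigma\rho N)_\rho=\sigma P,\label{td1}\\
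\frac{\rho^2}{\sigma}\left(\frac{\psi_t}{\sigma N}\right)_t=\rho N(\rho\psi_\rho)_\rho+P\rho\psi_\rho+\tfrac16BU_1 .\label{td2}
\end{gather}
On a static solution we also have
\begin{equation}\label{st}
\sigma_\rho=\tfrac34\rho\psi_\rho^2\,\sigma,\qquad (\sigma\rho^2N\psi_\rho)_\rho=-\tfrac16\sigma BU_1 .
\end{equation}
For a growing mode $\xi=\delta\psi$, the first equation in (\ref{td1}) gives $\delta N=-\frac32\rho N\psi_\rho\xi$. Substituting this in the linearization of (\ref{td2}), we find
\begin{equation}\label{radial}
\frac{\rho^2}{\sigma N}\xi_{tt}=\mathcal L\xi\equiv(\sigma\rho^2N\xi_\rho)_\rho+\sigma\left(\tfrac16BU_2+\tfrac12BU_1\rho\psi_\rho+\tfrac32P\rho^2\psi_\rho^2\right)\xi .
\end{equation}

A static solution of (\ref{radial}) comes from varying $\psi_h$ at fixed $\rho$, $q$ and $S$. It is
\[
\xi_*=\dot\psi-\psi'\dot s/s' .
\]
To check this, we vary the static equation $(\rho N)_\rho+\frac34\rho^2N\psi_\rho^2=P$ and use (\ref{st}). The result is $(\sigma\rho\,\delta N+\frac32\sigma\rho^2N\psi_\rho\xi_*)_\rho=0$, and the bracket vanishes at the horizon. So $\delta N$ has the same form as before, and $\mathcal L\xi_*=0$.

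For an admissible black hole with $\psi>0$, (\ref{mono}) and $\psi'<0$ give $\xi_*>0$. Therefore every test function satisfies
\[
-\int\xi\,\mathcal L\xi\,d\rho=\int\sigma\rho^2N\xi_*^2\left[(\xi/\xi_*)_\rho\right]^2d\rho\ge0 .
\]

\begin{theorem}
Every admissible black hole with $\Phi>2$ everywhere is radially stable.
\end{theorem}

\subsection{Black Holes with $\Phi_\infty=2$}

We finally compare solutions that share $q$, $S$ and $\Phi_\infty$ with an admissible, non-extremal exact solution. Thus $3\beta/4<v_0<1$ and $\beta<4c_0$. Let $m$ be the number of growing spherical modes of the exact solution, and let $\xi_0$ be its regular static scalar perturbation with $\xi_0=1$ on the horizon. By the Sturm oscillation theorem, $\xi_0$ has exactly $m$ zeros.

If $m=0$, then for any $\bar x$ the condition (\ref{cont}) holds for all small $p>0$. Hence it holds for all $p\in(0,p_*)$, and all these solutions have $\psi>0$ everywhere. By Theorem 2, $\psi_\infty$ is nonnegative and strictly increasing on this open interval, so it never vanishes.

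Now let $m\ge1$. We have $U(\ln3)=\ln\frac95$, which lies between $\frac47$ and $\frac35$. So by Theorem 1 every $p\in[0,\ln3]$ gives a black hole.

We first show that $\psi_\infty>0$ for $p=\ln3$, that is, for $\Phi_h=6$. Put $b=\rho'(0)/2$, so that $b>\beta U(\ln3)/8>\beta/14$. As long as $\psi>0$ and $\rho'>b$, we have $0<U_1\le\frac45$ and $1+bx\le\rho\le(1+bx)^2$. Then (\ref{eJ}) and (\ref{bD}) give
\[
|\psi'|\le\frac{2\beta}{15(1+bx)(1+c_0x)} .
\]
Using (\ref{er}) and the Cauchy-Schwarz inequality, we deduce
\[
2b-\rho'\le\frac{\beta^2}{75c_0}<\frac{4\beta}{75}<b,\qquad
\psi_h-\psi\le\frac{2\beta}{15\sqrt{bc_0}}<\frac{2\sqrt{56}}{15}<1<\ln3 .
\]
Thus both conditions persist for all $x$, and $\psi_\infty>0$.

For $p\in[0,\ln3]$ let $u=\psi/p$, with $u=\xi_0$ at $p=0$. Write $u=\varrho\cos\vartheta$ and $\Delta u'=-\varrho\sin\vartheta$ with $\vartheta(0)=0$. Then
\[
\vartheta'=\frac{\sin^2\vartheta}{\Delta}+\frac{BU_1}{6\psi}\cos^2\vartheta>0 .
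\]
The coefficients are $O(x^{-2})$ at infinity, uniformly in $p$. So $\vartheta$ has a limit $\Theta(p)$ that is continuous in $p$, and $\varrho$ has a positive limit. We have shown that $\Theta(0)>(m-\frac12)\pi$ and $\Theta(\ln3)<\pi/2$. For each $j=0,\dots,m-1$ there is therefore a value $p\in(0,\ln3)$ with $\Theta=(j+\frac12)\pi$. The corresponding black hole has $\psi_\infty=0$, and $\psi$ has exactly $j$ zeros.

To compare masses for $j=0$, let $N_0$ and $M_0$ belong to the exact solution, so that $(\rho N_0)_\rho=P_0$. Define
\[
\Gamma=\rho(N-N_0)+\tfrac34\rho^2N\psi\psi_\rho .
\]
Equations (\ref{P0}), (\ref{td1}) and (\ref{st}) give
\[
\Gamma_\rho=\tfrac18B(2U-\psi U_1)-\tfrac9{16}\rho^3N\psi\psi_\rho^3 .
\]
The first term is positive because $U_1$ is strictly concave and $U_1(0)=0$. The second is positive because $\psi>0>\psi_\rho$. Since $\Gamma(1)=0$ and $\Gamma(\infty)=2(M_0-M)$, we conclude that $M<M_0$.

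For $j\ge1$, consider the interval from the first zero of $\psi$ to the next zero, or to infinity. There $\psi<0$. Take $\xi=U_1$ on this interval and $\xi=0$ elsewhere. Let $\mathcal F(\psi)=\int_0^\psi U_1^3\,d\psi$, so that $0\le\mathcal F\le U_1^2U$. Using (\ref{st}), and integrating the term $\frac12\sigma B\rho\,\mathcal F_\rho$ by parts, we obtain
\[
\int\xi\,\mathcal L\xi\,d\rho=\int\sigma\left[\rho^2NU_1U_3\psi_\rho^2+\tfrac12B\mathcal F+\tfrac32\rho^2\psi_\rho^2\left(PU_1^2-\tfrac14B\mathcal F\right)\right]d\rho ,
\]
with both integrals taken over the interval. Here $U_1U_3>0$, and $P\ge BU/4$ by (\ref{P0}). The integral is therefore positive, and there is a growing mode.

All the solutions just constructed are admissible if $v_0\ge9\beta/10$, because $U(\psi_h)<\frac35$. This condition says that $a_1Y_h\le5/13$ on the exact solution. Together with Theorems 2 and 4, we obtain the following.

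\begin{theorem}
Let an admissible, non-extremal exact solution have $m$ growing spherical modes. Consider black holes with the same $q$ and $S$ and with $\Phi_\infty=2$.
\begin{description}
\item[Case A] If $m=0$, there is no admissible one with $\Phi>2$ everywhere.
\item[Case B] If $m\ge1$, then for each $j=0,\dots,m-1$ there is one with $2<\Phi_h<6$ and $Y>0$ on which $\Phi-2$ has exactly $j$ zeros. The one with $j=0$ is lighter than the exact solution, and those with $j\ge1$ are unstable.
\end{description}
Suppose in Case B that the exact solution has $a_1Y_h\le5/13$. Then the black hole with $j=0$ is admissible and radially stable, and it is the only admissible one with $\Phi>2$ everywhere.
\end{theorem}

\section{Conclusion}

\noindent We have classified the electric, static, spherically symmetric black holes of the $\ln(R)F^2$ theory with $0<a_1Y_h<1$, a range that contains all admissible ones. They depend on three parameters, and the solution of Dereli and Sert is the slice $\Phi_h=2$. Its stability against all linear perturbations is decided by the two inequalities of Theorem 3. For $a_1\kappa^2q^2/r_h^2>6/11$ it is unstable at low temperature, whatever the positive values of $a_1$ and $R_0$. In that regime, by Theorems 3 and 5, arbitrarily many black holes can share the same charge, entropy and $\Phi_\infty$.

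The new solutions are obtained by an existence proof and not in closed form, and the criterion in Case C of Theorem 1 is not explicit in the horizon data. We have proved their stability only for $\Phi>2$ and only against radial perturbations. The lighter, nodeless black hole is a natural candidate for the end state of the instability, but establishing this would require the non-spherical modes and the nonlinear evolution.

\end{document}
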